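\documentclass[12pt,a4paper,leqno]{article}

\usepackage[american]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\srg}{\mathrm{srg}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Num}[subsection]{}

\title{\bf Curvature Tensors, Graphs, Characters, and a Quadratic Equation Modulo the Identity}
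\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Deninger, Grundh\"ofer and Kramer related the diagonal Einstein solutions of
\[R^2+R^\#=\theta R\]
to strongly regular graphs and to characters of finite fields. We give a short proof of their
main theorem. It rests on the observation that the equation needs to be checked only modulo the
identity. For graphs, what remains is the definition of strong regularity. For characters, it is
the choice of an angle. We also prove the conjecture at the end of their preprint.
\end{abstract}

\section{Introduction}

Under the Ricci flow, the curvature tensor $R$ of a Riemannian manifold obeys a heat equation
whose reaction term is a multiple of $R^2+R^\#$. Hamilton~\cite{Ham} and B\"ohm and
Wilking~\cite{BW} obtained their convergence theorems by studying this term as a vector field on
the space of algebraic curvature tensors. The lines to which the vector field is tangent are
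given by the equation
\begin{equation}\label{Eq}
R^2+R^\#=\theta R,\qquad\theta\in\RR.
\end{equation}
The curvature tensor of a round sphere, a multiple of the identity, satisfies it.

Fix an orthonormal basis $e_1,\ldots,e_n$ of a euclidean vector space $V$, and call $R$
\emph{diagonal} if every $e_i\wedge e_j$ with $i<j$ is an eigenvector. J\"ager~\cite{Jae} found
diagonal Einstein tensors satisfying (\ref{Eq}) in composite dimensions and, by means of Legendre
symbols, in prime dimensions $p\equiv1\pmod4$. Deninger, Grundh\"ofer and Kramer~\cite{DGK} then
discovered the connection with strongly regular graphs and with characters of higher order.

By a \emph{solution} we shall mean a diagonal Einstein algebraic curvature tensor which satisfies
(\ref{Eq}) for some $\theta\geq0$ and is not a multiple of the identity. We reprove
\cite[Thm.~1.1]{DGK} in the following explicit form.

\begin{Thm}[Deninger--Grundh\"ofer--Kramer]\label{MainA}
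Let $n\geq4$.
\begin{enumerate}[\rm(i)]
\item There is a solution in dimension $n$, with $\theta=1$.
\item Up to positive factors, the solutions with exactly two eigenvalues correspond bijectively
to the strongly regular graphs $\Gamma$ on $\{1,\ldots,n\}$, the complete and the edgeless graph
being excluded. If $\Gamma$ and its complement are connected, then the corresponding solution is
not the curvature tensor of a product of spheres, nor of any other Riemannian product.
\item Let $n=q\equiv1\pmod m$ be a prime power, where $m=3$, $4$ or $8$, and let $\chi$ be a
character of $\FF_q^\times$ of order $3$, $2$ or $4$, respectively. Index the basis by $\FF_q$.
Then there is a complex number $c$ for which
\[R(e_a\wedge e_b)=\Re\big(c\chi(a-b)\big)\,e_a\wedge e_b\qquad(a\neq b)\]
defines a solution.
\end{enumerate}
\end{Thm}

The proof in \cite{DGK}, the only one we know of, verifies the equation exactly in each case.
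For graphs, this takes a matrix expansion and a double-counting relation between the parameters.
For characters, it takes a translation into convolution equations and the evaluation of a Jacobi
sum. The parameter relation and the value of the Jacobi sum serve the same purpose, namely to
show that a constant term vanishes. Our Lemma~\ref{Key} says that this term never has to be
computed. Parts (ii) and (iii) then take a few lines each.

We keep from \cite{DGK} the encoding by matrices, the example for (i), and the ansatz and change
of variable in (iii). Sections 2 to 5 contain the whole proof and depend on no result of
\cite{DGK}. Section~6 contains two complements. Numbered references to \cite{DGK} are to the
arXiv version of April 2022.

\section{The geometric background}

We fix notation and derive the known formula for $R^2+R^\#$ in the diagonal case,
cp.~\cite[2.6]{DGK}.

\begin{Num}
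Identify $\bigwedge^2V$ with $\so(V)$ by $e_i\wedge e_j=E_{ij}=e_ie_j^T-e_je_i^T$, and declare the
$E_{ij}$ with $i<j$ to be orthonormal. We have
\begin{equation}\label{Bracket}
[E_{ij},E_{jk}]=E_{ik}\qquad\text{for distinct }i,j,k,
\end{equation}
while basis elements with equal or disjoint index sets commute. An \emph{algebraic curvature
tensor} is a selfadjoint endomorphism $R$ of $\bigwedge^2V$ for which the cyclic sum of
$\langle R(x\wedge y),z\wedge w\rangle$ over $x,y,z$ vanishes. One defines $\Ric(R)$ and $R^\#$ by
\begin{align*}
\langle\Ric(R)x,y\rangle&=\textstyle\sum_k\langle R(e_k\wedge x),e_k\wedge y\rangle,\\
\langle R^\#\xi,\eta\rangle&=-\tfrac12\tr(R\circ\ad\,\xi\circ R\circ\ad\,\eta).
\end{align*}
The tensor $R$ is \emph{Einstein} if $\Ric(R)=\rho\,\id_V$ for a real number $\rho=\rho(R)$.
\end{Num}

\begin{Num}
Every diagonal endomorphism $R$ is an algebraic curvature tensor. Indeed, the cyclic sum is
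alternating in $x,y,z$, and on basis vectors with $x,y,z$ distinct each of its terms is zero.
Write $RE_{ij}=R_{ij}E_{ij}$ and $R_{ii}=0$. In this way we identify the diagonal tensors with the
real symmetric $n\times n$ matrices with zero diagonal. The identity of $\bigwedge^2V$ becomes the
matrix $\K$ whose off-diagonal entries are all $1$. Since $\Ric(R)e_i=\sum_kR_{ik}e_i$, the
Einstein condition says that all row sums are equal to $\rho$.
\end{Num}

\begin{Lem}
If $R$ is diagonal, then so is $Q(R)=R^2+R^\#$, and
\begin{equation}\label{Q}
Q(R)_{ij}=R_{ij}^2+\sum_kR_{ik}R_{kj}\qquad\text{for }i\neq j.
\end{equation}
\end{Lem}

\begin{proof}
For $k\neq i,j$, the map $R\circ\ad\,E_{ij}$ sends $E_{jk}$ to $R_{ik}E_{ik}$ and $E_{ik}$ to
$-R_{jk}E_{jk}$. It kills the other basis elements. Hence its square has trace
$-2\sum_kR_{ik}R_{kj}$. Moreover, whenever it does not kill a basis element, it replaces the
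index set by its symmetric difference with $\{i,j\}$. So the composite of two such maps for
different pairs restores no index set, and has trace $0$.
\end{proof}

\begin{Ex}[Two spheres, cp.~{\cite[2.4]{DGK}}]\label{Spheres}
Split $\{1,\ldots,n\}$ into two blocks of size at least $2$. Put $R_{ij}=1/(\ell-1)$ if $i\neq j$
lie in a common block of size $\ell$, and $R_{ij}=0$ otherwise. All row sums are $1$. By
(\ref{Q}), the entries of $Q(R)$ are $(1+(\ell-2))/(\ell-1)^2$ within such a block and $0$ between
the blocks. Thus $Q(R)=R$, which proves Theorem~\ref{MainA}(i).
\end{Ex}

\section{The equation modulo the identity}

We write $X\equiv Y$ if $X-Y$ is a multiple of $\K$.

\begin{Lem}\label{Key}
Let $X$ be a diagonal Einstein tensor, let $y,\theta\in\RR$, and put $R=X+y\K$. Then
\[
Q(R)=\theta R\quad\Longleftrightarrow\quad Q(X)\equiv\theta X\ \text{ and }\ \rho(R)\in\{0,\theta\}.
\]
\end{Lem}

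\begin{proof}
For $i\neq j$, formula (\ref{Q}) gives
\[
Q(R)_{ij}=Q(X)_{ij}+2yX_{ij}+2y\big(\rho(X)-X_{ij}\big)+(n-1)y^2.
\]
The terms $2yX_{ij}$ cancel, so $Q(R)-\theta R\equiv Q(X)-\theta X$. Under either of the two
conditions we therefore have $Q(R)-\theta R=t\K$ for some $t\in\RR$. Now take row sums. With
$\rho=\rho(R)$ we find
\begin{equation}\label{Rows}
\sum_{j\neq i}Q(R)_{ij}=\sum_jR_{ij}^2+\sum_kR_{ik}(\rho-R_{ki})=\rho^2.
\end{equation}
Hence $(n-1)t=\rho(\rho-\theta)$, and $t=0$ if and only if $\rho\in\{0,\theta\}$.
\end{proof}

The two displayed formulas in this proof are diagonal cases of familiar identities for
$R\#\id$ and $\Ric(R^2+R^\#)$, cp.~\cite{BW} and \cite[2.5, 2.6]{DGK}. What matters here is their
joint consequence: once an Einstein tensor satisfies the equation up to a constant, subtracting
its mean eigenvalue makes it satisfy the equation exactly.

\section{The case of two eigenvalues}

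In this section $\Gamma$ is a simple graph on $\{1,\ldots,n\}$, neither complete nor edgeless, and
$A$ is its adjacency matrix.

\begin{Def}
The graph $\Gamma$ is \emph{strongly regular}, or an $\srg(n,r,\lambda,\mu)$, if it is regular of
degree $r$ and the number of common neighbors of two distinct vertices is $\lambda$ when they are
adjacent and $\mu$ when they are not. In this case we put $\theta_\Gamma=\lambda-\mu+1$.
\end{Def}

\begin{Thm}\label{Graphs}
The tensor $R=A+y\K$ is Einstein and satisfies $Q(R)=\theta R$ if and only if $\Gamma$ is strongly
regular, $\theta=\theta_\Gamma$, and $\rho(R)\in\{0,\theta\}$.
\end{Thm}

\begin{proof}
The Einstein condition means that $\Gamma$ is regular. By (\ref{Q}), the entry $Q(A)_{ij}$ is
$A_{ij}$ plus the number of common neighbors of $i$ and $j$. So $Q(A)-\theta A=\mu\K$ says that
this number is $\mu$ on non-edges and $\mu+\theta-1$ on edges. Now apply Lemma~\ref{Key}.
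\end{proof}

The case $\rho(R)=0$ is the correspondence for Weyl tensors in \cite[Thm.~5.1]{DGK}. To get a
bijection for all solutions, we only have to choose signs.

\begin{proof}[Proof of Theorem~\ref{MainA}(ii)]
Multiplying $R$ by $t\neq0$ multiplies both $\theta$ and $\rho$ by $t$. Hence Theorem~\ref{Graphs}
attaches to each $\srg(n,r,\lambda,\mu)$ the solution
\[
R_\Gamma=\begin{cases}A+\frac{\theta_\Gamma-r}{n-1}\K&\text{if }\theta_\Gamma>0,\\[1ex]
\frac{r}{n-1}\K-A&\text{if }\theta_\Gamma\leq0,\end{cases}
\]
with $\theta=|\theta_\Gamma|$. Conversely, a solution $R$ with two eigenvalues can be written as
$t(A+y\K)$ in exactly one way with $t>0$, and in exactly one way with $t<0$. By Lemma~\ref{Key},
either $\rho(R)=\theta>0$ or $\rho(R)=0$. Take $t>0$ in the first case and $t<0$ in the second.
Theorem~\ref{Graphs} shows that $\Gamma$ is strongly regular, that $\theta=t\theta_\Gamma$, and
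that $R=|t|R_\Gamma$. This rule recovers $\Gamma$ from $R_\Gamma$, so we have a bijection.

One of the two eigenvalues is nonzero. The image of $R_\Gamma$ therefore contains the $E_{ij}$ for
all edges of $\Gamma$, or for all edges of its complement. If both graphs are connected, then this
image generates the Lie algebra $\so(V)$, by (\ref{Bracket}). But the curvature tensor of a
Riemannian product has its image in a proper subalgebra $\so(V_1)\oplus\so(V_2)$, where
$V=V_1\oplus V_2$ is the splitting of the tangent space.
\end{proof}

\section{Solutions from finite fields}

Let $\chi$ be as in Theorem~\ref{MainA}(iii), and put $\chi(0)=0$. We have $\chi(-1)=1$, because
$\chi$ has odd order if $m=3$, and is the square of a character of order $m$ otherwise. Also
$\sum_x\chi(x)=0$, because $\chi$ is nontrivial. For every $c\in\CC$ with $|c|=1$, the matrix
\[R_{ab}=\Re\big(c\chi(a-b)\big)\]
is thus symmetric, with zero diagonal and zero row sums.

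\begin{proof}[Proof of Theorem~\ref{MainA}(iii)]
By Lemma~\ref{Key}, it suffices to choose $c$ so that $R\neq0$ and $Q(R)\equiv\theta R$ for some
$\theta\geq0$. For $a\neq b$ put $w=c\chi(a-b)$. Substituting $k=b+(a-b)t$ in (\ref{Q}) gives
\[
Q(R)_{ab}=(\Re\,w)^2+\sum_{t\in\FF_q}\Re\big(w\chi(1-t)\big)\,\Re\big(w\chi(t)\big).
\]
This is a real quadratic form in $w\in\CC$ whose coefficients depend only on $\chi$. Like every
such form, it can be written as $\Re(zw^2)+u|w|^2$ with $z\in\CC$ and $u\in\RR$. Since $|w|=1$,
\[
R_{ab}=\Re\,w\quad\text{ and }\quad Q(R)_{ab}=\Re(zw^2)+u.
\]
\begin{itemize}
\item If $\chi$ has order $2$, take $c=1$. Then $w^2=1$, so $Q(R)\equiv0$.
\item If $\chi$ has order $4$, choose $c$ with $\Re(zc^2)=0$. Then $w^2=\pm c^2$, so $Q(R)\equiv0$.
\item If $\chi$ has order $3$, choose $c$ so that $\theta=zc^3$ is real and nonnegative. Then
$zw^2=zw^3\bar w=\theta\bar w$, so $Q(R)\equiv\theta R$.
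\end{itemize}
Finally $R\neq0$, since $w=\pm1$ in the first case, and the values of $w$ span $\CC$ over $\RR$
in the other two.
\end{proof}

\begin{Rem}
Up to a factor $2$, these are the solutions of \cite[7.4--7.6]{DGK}. The number $2z-1$ is the
Jacobi sum $\sum_t\chi(t)\chi(1-t)$, but the proof needs no information about $z$ or $u$.
\end{Rem}

\section{Concluding remarks}

The proof of Theorem~\ref{MainA} is complete. We add two complements.

The first is \cite[Thm.~3.2]{DGK}. Subtracting $\K/(n-1)$ from Example~\ref{Spheres} gives, by
Lemma~\ref{Key}, a solution with $\rho=0$ and $\theta=1$ in every dimension $n\geq4$. The rest of
that theorem reads as follows. Its proof is the classical eigenvalue argument,
cp.~\cite[\S10.3]{GR}.

\begin{Thm}
A solution with two eigenvalues exists in dimension $n\geq4$ if and only if $n$ is composite or a
prime with $n\equiv1\pmod4$. If $n$ is prime, every such solution has $\theta=0$.
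\end{Thm}

\begin{proof}
For existence, use a disjoint union of complete graphs of equal size if $n$ is composite, and the
character of order $2$ if $n\equiv1\pmod4$ is prime.

Now let $\Gamma$ be an $\srg(n,r,\lambda,\mu)$ as in Section~4, with $n$ prime. Passing to the
complement changes only the sign of $\theta_\Gamma$, so we may assume $0<r\leq(n-1)/2$. Counting
common neighbors gives the matrix equation $f(A)=\mu\J$, where $\J$ is the all-one matrix and
$f(x)=x^2-(\lambda-\mu)x-(r-\mu)$. Thus $f(r)=\mu n$, and $f(A)$ vanishes on the orthogonal
complement of the all-one vector. There $A$ is not scalar, since $A$ is not a multiple of $\K$.
So both roots $a,b$ of $f$ are eigenvalues of $A$, and $|a|,|b|\leq r$.

If $a,b$ were integers, then $(r-a)(r-b)=\mu n$ with both factors in $[0,n-1]$ would force
$\mu=0$. Then $\Gamma$ would be a disjoint union of complete graphs of size $r+1$, which is
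impossible as $n$ is prime. So $a,b$ are conjugate irrationals, each of multiplicity $(n-1)/2$.
Now $\tr(A)=0$ reads $r=(\mu-\lambda)(n-1)/2$, whence $\theta_\Gamma=0$ and $r=(n-1)/2$. The
number $nr/2$ of edges is an integer, so $n\equiv1\pmod4$.
\end{proof}

In particular, the cubic solutions for primes $q\equiv7\pmod{12}$ have three eigenvalues and do
not come from graphs.

The second complement is \cite[Conj.~8.1]{DGK}, which is the case $G=(\FF_q,+)$ of the next
theorem. We use the standard device of maximizing a cubic form on a sphere, see
\cite[Prop.~6.3]{KT}, and \cite{Fox} for the cubic form on curvature tensors. We have not compared
the full journal version of \cite{DGK} with the preprint, and claim no priority for this
application.

\begin{Thm}
On every finite group $G$ of order $n\geq4$ there is a real function $\phi\neq0$ with
$\phi(g^{-1})=\phi(g)$, $\phi(e)=0$ and $\sum_g\phi(g)=0$, such that
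\[\phi^2+\phi*\phi=\theta\phi+\|\phi\|_2^2\,\delta_e\]
for some $\theta\geq0$. Here $(\phi*\phi)(g)=\sum_h\phi(h)\phi(h^{-1}g)$, and $\delta_e$ is the
indicator function of the neutral element.
\end{Thm}

\begin{proof}
Let $U$ be the space of matrices $X_{ab}=\phi(a^{-1}b)$, where $\phi$ satisfies the three linear
conditions. These are the diagonal tensors with zero row sums that are invariant under left
translation, so $Q(U)\subseteq U$ by (\ref{Q}) and (\ref{Rows}). Also $U\neq0$, since
$G\setminus\{e\}$ contains at least two sets of the form $\{g,g^{-1}\}$.

Give $U$ the inner product $\langle X,Y\rangle=\sum_{a,b}X_{ab}Y_{ab}$. The cubic form
\[F(X)=\langle Q(X),X\rangle=\sum_{a,b}X_{ab}^3+\sum_{a,b,k}X_{ab}X_{bk}X_{ka}\]
has gradient $3Q(X)$ on $U$. At a maximum of $F$ on the unit sphere of $U$ we therefore have
$Q(X)=\theta X$, and $\theta=F(X)\geq0$ because $F$ is odd. This is the required equation on
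$G\setminus\{e\}$. At $e$, both sides equal $\|\phi\|_2^2$.
\end{proof}

\end{document}
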